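\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}
\newcommand{\PP}{\mathbb P}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kb}{\overline k}\newcommand{\Sb}{\overline S}

\begin{document}
\title[Bounded Height in a Pencil]{Bounded Height for Almost All Sections in a Pencil of Curves}
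\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an abelian scheme over a curve defined over a number field, a closed subvariety, and a finitely generated, constant-free group of sections. One expects that the sections not contained in the subvariety meet it only above parameters of bounded height. We prove that the parameters violating a suitable bound, for at least one section of generic height at most $T$, have total height $O(T)$. The exponent of $T$ does not depend on the rank of the group. For a pencil of curves of genus at least two and a group of rank at least three, the expected height bound follows for all sections outside a set of density zero. The proof combines Siegel's Lemma with a rescaling argument in Betti coordinates.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field and let $\cC\to S$ be a one-parameter family of smooth projective curves of genus at least $2$ over $k$. Dimitrov, Gao, and Habegger \cite{DGH1} proved that a fiber $\cC_s$ whose parameter has large height meets a subgroup of rank $\rho$ of its Jacobian in at most $c^{1+\rho}$ points. Their later work \cite{DGH2}, together with that of K\"uhne \cite{Kuehne}, made $c$ depend on the genus alone and removed the condition on the height.

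These results count the points but do not say which points occur. The latter question has a natural conjectural answer when the subgroup is the specialization of a fixed group of sections, as on a fiber where the sections generate the Mordell--Weil group. On a fiber of large height, every point should come from a section of $\cC\to S$.

We formulate this for arbitrary subvarieties. Let $S$ be a smooth, geometrically irreducible, affine curve over $k$. Embed its smooth completion $\Sb$ in a projective space and let $h$ be the resulting absolute logarithmic Weil height. Let $\cA\to S$ be an abelian scheme with a symmetric, relatively ample line bundle $\cL$. Put $K=\kb(S)$, let $A$ be the generic fiber over $K$, and let $\hat h_K$ be the N\'eron--Tate height on $A(\overline K)$.

A subgroup $\Gamma\subseteq\cA(S)$ is called \emph{constant-free} if, in every quotient of $A_{\overline K}$ by an abelian subvariety, the image of an element of $\Gamma$ has N\'eron--Tate height zero only if it is torsion. This is automatic if $A_{\overline K}$ has no non-zero abelian subvariety that descends to $\kb$.

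For a Zariski closed subset $\cX\subseteq\cA$ and $T\ge1$ we set
\[
\Sigma(T)=\bigcup_{\substack{\gamma\in\Gamma,\ \hat h_K(\gamma)\le T\\ \gamma(S)\not\subseteq\cX}}
\{s\in S(\kb):\gamma(s)\in\cX\}.
\]

\begin{conjecture}\label{conj}
If $\Gamma$ is finitely generated and constant-free, then $h$ is bounded on $\bigcup_{T\ge 1}\Sigma(T)$.
\end{conjecture}

When $\cX$ is the zero section this is Silverman's Specialization Theorem \cite{Silverman}. The analogue for a constant algebraic torus is a theorem of Amoroso, Masser, and Zannier \cite{AMZ}. Their paper is the closest earlier work, and the term constant-free comes from it. Their proof differentiates an auxiliary identity many times along the base. This step has no evident counterpart when the ambient group varies in moduli.

There are related conjectures on unlikely intersections. The Zilber--Pink Conjecture in a fixed abelian variety is the subject of the recent preprint \cite{OpenAI}. For abelian schemes, Barroero, Capuano, Ge, and Tropeano \cite{BCGT} formulate a relative Mordell--Lang Conjecture and prove some cases of it. Conjecture~\ref{conj} also covers divisors, where the intersections are to be expected and one cannot hope for finiteness.

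The main result of this paper bounds the possible exceptions to Conjecture~\ref{conj}. It holds for every abelian scheme over a curve and every subvariety.

\begin{theorem}\label{thm:main}
Let $\Gamma\subseteq\cA(S)$ be finitely generated and constant-free, and let $\cX\subseteq\cA$ be Zariski closed. There exists $c\ge1$ such that
\[
\sum_{s\in\Sigma(T),\ h(s)\ge c}h(s)\le cT\qquad\text{for all }T\ge1.
\]
\end{theorem}

The sum runs over geometric points, so all Galois conjugates are counted. The Arithmetic B\'ezout Theorem gives the bound $O(T)$ for the contribution of a single section. If $\Gamma$ has rank $\rho$, then summing over the sections gives $O(T^{1+\rho/2})$. Theorem~\ref{thm:main} says that above a fixed height all these sections together satisfy the bound that B\'ezout's Theorem gives for one of them.

Now let $\cC\to S$ be a smooth projective family of geometrically irreducible curves of genus at least $2$. Suppose it has a section, and use it to embed $\cC$ in its relative Jacobian $\cA$. We take $\cX=\cC$ and combine Theorem~\ref{thm:main} with \cite{DGH1}.

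\begin{corollary}\label{cor:sections}
Let $\Gamma$ be as in Theorem~\ref{thm:main}. There exists $c\ge 1$ with the following property. For every $T\ge1$, all but at most $cT$ of the sections $\gamma\in\Gamma$ with $\hat h_K(\gamma)\le T$ satisfy
\[
s\in S(\kb)\text{ and }\gamma(s)\in\cC_s\quad\Longrightarrow\quad h(s)<c.
\]
In particular, if $\Gamma$ has rank at least $3$, then this height bound holds for all sections outside a set of density zero.
\end{corollary}

For parameters of bounded degree we can count all the points that do not come from sections of $\cC$.

\begin{corollary}\label{cor:points}
Let $d\ge1$ and $T\ge2$. Consider the points of $\cC$ of the form $\gamma(s)$, where $[k(s):k]\le d$ and where $\gamma\in\Gamma$ satisfies $\hat h_K(\gamma)\le T$ and $\gamma(S)\not\subseteq\cC$. Their number is $O(T/\log T)$, with an implied constant independent of $T$.
\end{corollary}

These results fall short of Conjecture~\ref{conj}, which asserts that the sum in Theorem~\ref{thm:main} is empty for large $c$. We do not exclude any individual section, and Corollary~\ref{cor:sections} gives no information in rank one.

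Here is an outline of the proof. In Section~\ref{sec:lemma} we show that a large section in a suitable direction lies in no proper linear subspace of small degree over $K$. To do so we rescale sections until they converge to a line in one fiber, an idea taken from the work of Xie and Yuan \cite{XieYuan}. In Section~\ref{sec:hyperplanes} we use Siegel's Lemma, as in \cite{AMZ}, to carry this statement over to all fibers of large height outside the zeros of one determinant. In Section~\ref{sec:proof} we see that one determinant serves all nearby sections, so that boundedly many are needed at each scale. This covering by cones is the one familiar from the methods of Mumford and Vojta \cite{Vojta}.

\section{A review of height estimates}\label{sec:review}

This section collects the known results that we use. Throughout, $c$ denotes a constant that depends only on the fixed data and may change from line to line. The height of a non-zero vector, polynomial, or linear form is the projective Weil height of its coefficients. Let $\delta$ be the degree of $\Sb$ in its embedding and put $h^+(s)=\max\{1,h(s)\}$.

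Let $\Gamma\subseteq\cA(S)$ be a finitely generated group in which only torsion elements have height zero. By the Lang--N\'eron Theorem \cite[\S9]{Conrad}, the function $|\gamma|=\hat h_K(\gamma)^{1/2}$ extends to a Euclidean norm on $\Gamma_\RR=\Gamma\otimes\RR$.

Write $\hat h$ for the fiberwise N\'eron--Tate height attached to $\cL$. Suppose that $\cA\subseteq\PP^n\times S$ and that $\cL$ is the restriction of $\cO(1)$. A section $\gamma$ extends to a morphism $\Sb\to\PP^n$, and
\begin{equation}\label{eq:degree}
\deg\gamma^*\cO(1)=|\gamma|^2+O(1).
\end{equation}
The Silverman--Tate Theorem, \cite[Theorem A]{Silverman} or \cite[Appendix A]{DGH2}, states that
\begin{equation}\label{eq:ST}
|h(P)-\hat h(P)|\le c\,h^+(s)\qquad\text{for all }P\in\cA_s(\kb),
\end{equation}
where $h(P)$ is the height in $\PP^n$. Silverman's \cite[Theorem B]{Silverman} states that $\hat h(\gamma(s))/h(s)\to|\gamma|^2/\delta$ as $h(s)\to\infty$. We apply these two results to a basis of $\Gamma$ modulo torsion and to the sums of pairs of basis elements. Bilinearity then gives, uniformly in $\gamma\in\Gamma$,
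\begin{align}
\hat h(\gamma(s))&\le c\,|\gamma|^2h^+(s)&&\text{for all }s\in S(\kb),\label{eq:upper}\\
\hat h(\gamma(s))&\ge(1-\epsilon)|\gamma|^2h(s)/\delta&&\text{if }\epsilon>0\text{ and }h(s)\ge c(\epsilon).\label{eq:lower}
\end{align}

We use Siegel's Lemma in the form due to Bombieri and Vaaler \cite{BV}, combined with Hadamard's inequality for the height of a subspace.

\begin{lemma}\label{lem:siegel}
Let $E\subseteq k^M$ be a subspace such that $E\otimes\kb$ is the common kernel of $R$ linear forms over $\kb$, each of height at most $H$. Then $E$ has a basis whose heights add up to at most $R(H+\frac12\log M)+c(k)M$.
\end{lemma}

The next lemma is the Arithmetic B\'ezout Theorem \cite[\S5.4]{BGS} for the fixed curve $\Sb$ and a hypersurface.

\begin{lemma}\label{lem:bezout}
If a homogeneous polynomial $\Phi$ over $\kb$ does not vanish identically on $\Sb$, then
\[
\sum_{s\in\Sb(\kb),\ \Phi(s)=0}h(s)\le c\,(\deg\Phi+h(\Phi)).
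\]
\end{lemma}

Finally, we recall Betti coordinates. Fix an embedding $\kb\subseteq\CC$ and let $g=\dim A$. Above a disc $\Delta\subseteq S(\CC)$, a basis of periods identifies $\cA(\CC)$ with $\Delta\times\RR^{2g}/\ZZ^{2g}$. The identification is real analytic and is a group isomorphism on each fiber. A section $\gamma$ yields a real analytic map $b_\gamma\colon\Delta\to\RR^{2g}/\ZZ^{2g}$. Its differential is additive in $\gamma$, so $db_v$ is defined for all $v\in\Gamma_\RR$.

The height $|\gamma|^2$ is the integral over $S(\CC)$ of the pull-back under $\gamma$ of the Betti form, see \cite[Theorem B]{GV} and also \cite{CGHX}. This $2$-form has constant coefficients in Betti coordinates. Both sides of the formula are quadratic in $\gamma$, so it extends to $\Gamma_\RR$. By analytic continuation we conclude that
\begin{equation}\label{eq:betti}
db_v\text{ does not vanish identically on }\Delta\text{ if }v\in\Gamma_\RR\setminus\{0\}.
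\end{equation}

\section{A lemma over the function field}\label{sec:lemma}

In this section and the next, $A\neq0$ and $\Gamma$ is finitely generated and constant-free. We work under two hypotheses.
\begin{itemize}
\item[(H1)] All abelian subvarieties of $A_{\overline K}$ are defined over $k(S)$.
\item[(H2)] There is a closed immersion $\cA\subseteq\PP^n\times S$ under which $\cO(1)$ restricts to $\cL$, and no fiber of $\cA$ lies in a hyperplane.
\end{itemize}
Under (H1) each abelian subvariety $B\subseteq A$ extends to an abelian subscheme $\cB\subseteq\cA$. We call $u\in\Gamma_\RR$ \emph{generating} if its image in $(A/B)(K)\otimes\RR$ is non-zero for every abelian subvariety $B\neq A$.

For $\gamma\in\Gamma$ let $\cM_\gamma=\gamma^*\cO(-1)$. It is a line subbundle of the trivial bundle $\cO^{n+1}$ on $\Sb$.

\begin{lemma}\label{lem:geometric}
Let $u\in\Gamma_\RR$ be generating with $|u|=1$. There exists $\eta\in(0,1)$ with the following property. Suppose $\gamma\in\Gamma$ satisfies $|\gamma|\ge1/\eta$ and $\bigl|\gamma/|\gamma|-u\bigr|\le\eta$. Then every subbundle $\Pi$ with $\cM_\gamma\subseteq\Pi\subsetneq\cO^{n+1}$ satisfies
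\[
\deg\Pi\le-\eta|\gamma|^2.
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are sections $\gamma_i$ and proper subbundles $\Pi_i\supseteq\cM_{\gamma_i}$ such that
\[
q_i=|\gamma_i|\to\infty,\qquad\gamma_i/q_i\to u,\qquad 0\le-\deg\Pi_i=o(q_i^2).
\]
We may assume that the $\Pi_i$ have the same rank. We regard them as holomorphic maps from $\Sb(\CC)$ to a Grassmannian $\mathrm{Gr}$ of proper linear subspaces of $\PP^n$. Let $\mu_i$ be the pull-back under $\Pi_i$ of the Fubini--Study form of the Pl\"ucker embedding. This is a positive measure of mass $-\deg\Pi_i$. Fix a disc $\Delta$ that is relatively compact in a coordinate disc of $S(\CC)$. We identify points with their coordinates.

We first choose a fiber. Let $B\ne A$ be an abelian subvariety. The image $\overline u$ of $u$ modulo $B$ is non-zero, and the image of $\Gamma$ is constant-free. By \eqref{eq:betti} applied to $\cA/\cB$, the real analytic form $db_{\overline u}$ vanishes only on a subset of $\Delta$ of measure zero. There are countably many $B$. Moreover, if $s\in\Delta$ is not algebraic, then $\cA_s$ is a base change of $A$. In this case each of its abelian subvarieties is some $\cB_s$ by (H1). Hence for almost all $s\in\Delta$,
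\begin{equation}\label{eq:dense}
\text{the connected subgroup }\{db_u(s)w:w\in\CC\}\text{ is Zariski dense in }\cA_s.
\end{equation}
Here we view $db_u(s)w$ as a point of $\RR^{2g}/\ZZ^{2g}=\cA_s(\CC)$.

Let $D(s,r)$ be the disc of radius $r$ about $s$. By Fubini's Theorem,
\[
\int_\Delta\mu_i\bigl(D(s,1/q_i)\bigr)\,d\mathrm{Area}(s)\le\pi q_i^{-2}(-\deg\Pi_i)\longrightarrow0.
\]
After passing to a subsequence, the integrand tends to $0$ almost everywhere. We fix an $s$ where it does and where \eqref{eq:dense} holds.

Next we rescale. On the unit disc put $f_i(w)=\Pi_i(s+w/q_i)$. Embed the compact manifold $\mathrm{Gr}$ smoothly in a Euclidean space. As $f_i$ is holomorphic, its Dirichlet integral is at most a constant multiple of $\mu_i(D(s,1/q_i))$, and so it tends to $0$. By the Poincar\'e inequality, a subsequence of the $f_i$ converges in $L^2$ and almost everywhere to a constant. This constant is a point $\Pi_\infty\in\mathrm{Gr}$.

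We may also assume that $\gamma_i(s)$ converges to some $x\in\cA_s(\CC)$. For $|w|<1$ we have
\[
b_{\gamma_i}(s+w/q_i)-b_{\gamma_i}(s)=\int_0^1db_{\gamma_i/q_i}(s+tw/q_i)\,w\,dt\longrightarrow db_u(s)w.
\]
So $\gamma_i(s+w/q_i)$ converges to $x+db_u(s)w$. The former point lies in the linear space $f_i(w)$. Therefore
\[
x+db_u(s)w\in\Pi_\infty
\]
for almost all $w$ in the unit disc. By continuity and real analyticity this holds for all $w\in\CC$. Now \eqref{eq:dense} implies $\cA_s\subseteq\Pi_\infty$, contrary to (H2).
\end{proof}

\section{A pencil of abelian varieties: hyperplanes through a section}\label{sec:hyperplanes}

We keep (H1) and (H2). The following proposition is the arithmetic counterpart of Lemma~\ref{lem:geometric}. Its exceptional set does not depend on the hyperplane.

\begin{proposition}\label{prop:hyperplane}
Let $u\in\Gamma_\RR$ be generating with $|u|=1$. There exists $c_1\ge1$ with the following property. Let $\gamma\in\Gamma$ satisfy $|\gamma|\ge c_1$ and $\bigl|\gamma/|\gamma|-u\bigr|\le1/c_1$. Then there is a finite set $Z_\gamma\subseteq S(\kb)$ such that:
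\begin{enumerate}
\item[(i)] We have $\sum_{s\in Z_\gamma}h(s)\le c_1|\gamma|^2$.
\item[(ii)] If $s\in S(\kb)\setminus Z_\gamma$ and $h(s)\ge c_1$, then every non-zero linear form $G$ over $\kb$ that vanishes at $\gamma(s)$ satisfies
\[
h(G)\ge|\gamma|^2h(s)/c_1.
\]
\end{enumerate}
\end{proposition}

The idea is to construct $n$ independent lines through $\gamma(s)$ whose heights are smaller than that of $\gamma(s)$ by a fixed factor. A hyperplane through $\gamma(s)$ meets one of these lines exactly in $\gamma(s)$, so its height must make up the difference.

\subsection{The bundle of lines}
Let $\eta$ be as in Lemma~\ref{lem:geometric} and let $\gamma$ satisfy the hypotheses there. Put $\cM=\cM_\gamma$ and $D=-\deg\cM$. We assume that $D$ is large. In particular $|\gamma|^2/2\le D\le2|\gamma|^2$ by \eqref{eq:degree}. No constant below depends on $\gamma$. Set
\[
\lambda=\frac{\eta}{6n},\qquad e=\left\lfloor\frac{(1-\lambda)D}{\delta}\right\rfloor,\qquad
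\cQ=\cO^{n+1}/\cM,\qquad\cF=\cM\otimes\cQ\otimes\cO_{\Sb}(e).
\]

A non-zero quotient bundle of $\cQ$ has the form $\cO^{n+1}/\Pi$ with $\Pi$ as in Lemma~\ref{lem:geometric}. Its degree is at least $\eta D/2$ and its rank is at most $n$. So its slope is at least $3\lambda D$. It follows that every non-zero quotient bundle of $\cF$ has slope at least
\begin{equation}\label{eq:slope}
3\lambda D-D+\delta e\ge2\lambda D-\delta.
\end{equation}

\begin{lemma}\label{lem:codim}
If $\cU\subsetneq\cF$ is a subbundle, then $H^0(\Sb,\cU)$ has codimension greater than $\lambda D$ in $H^0(\Sb,\cF)$.
\end{lemma}

\begin{proof}
We may work over $\kb$. Let $g_S$ be the genus of $\Sb$, fix $P\in\Sb(\kb)$, and let $j$ be an integer with $0\le j\le\lambda D$. By \eqref{eq:slope}, all non-zero quotient bundles of $\cF(-jP)$ have slope at least $\lambda D-\delta>2g_S-1$. Serre duality shows that $H^1(\Sb,\cF(-jP-P'))=0$ for every point $P'$. Thus $\cF(-jP)$ is globally generated.

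So for each such $j$ there is a section of $\cF$ whose image in $\cF/\cU$ vanishes to order exactly $j$ at $P$. These $\lfloor\lambda D\rfloor+1$ images are linearly independent.
\end{proof}

The exterior product identifies $\cM\otimes\cQ$ with the subbundle of $\bigwedge^2\cO^{n+1}$ of those $\omega$ with $\omega\wedge\cM=0$. Its non-zero vectors at $s$ are the Pl\"ucker vectors of the lines through $\gamma(s)$.

As $e$ is large, we can choose monomials of degree $e$ that form a basis of $H^0(\Sb,\cO(e))$. A section of $\cF$ is then a vector of $\binom{n+1}2$ linear combinations of these monomials. Taking coefficients, we obtain an inclusion
\[
E=H^0(\Sb,\cF)\subseteq k^M\qquad\text{with }M\le cD.
\]
We use it to define the height of a non-zero section.

\begin{lemma}\label{lem:lines}
There exist $\omega_1,\dots,\omega_n\in E$ with $h(\omega_i)\le cD$ that are linearly independent at the generic point of $\Sb$.
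\end{lemma}

\begin{proof}
For $\omega\in k^M$, the coordinates of $\omega\wedge\gamma$ are sections of $\cM^{-1}\otimes\cO(e)$. This line bundle has degree at most $2D$. Hence $\omega\in E$ if and only if $\omega(s)\wedge\gamma(s)=0$ at $2D+1$ prescribed points $s$. The same holds over $\kb$.

The set $S(\kb)$ contains infinitely many points of bounded height, for example the preimages of the roots of unity under a non-constant function. We choose the $2D+1$ points among them. At these points $h(\gamma(s))\le cD$ by \eqref{eq:ST} and \eqref{eq:upper}. Each non-zero coefficient of the resulting linear equations is, up to sign, a monomial of degree $e$ at $s$ times a coordinate of $\gamma(s)$. So $E\otimes\kb$ is defined by at most $cD$ equations of height at most $cD$.

By Lemma~\ref{lem:siegel}, $E$ has a basis whose heights add up to at most $cD^2$. At most $\lambda D$ of its members have height greater than $cD/\lambda$. By Lemma~\ref{lem:codim}, the remaining members do not all lie in a proper subbundle of $\cF$. They therefore span the generic fiber of $\cF$, which has dimension $n$.
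\end{proof}

\subsection{Proof of Proposition~\ref{prop:hyperplane}}
The matrix with rows $\omega_1,\dots,\omega_n$ has an $n\times n$ minor $\Phi$ that does not vanish identically on $\Sb$. This minor is a homogeneous polynomial of degree $ne\le cD$. Expanding the determinant shows that $h(\Phi)\le cD$. Let $Z_\gamma$ be the set of its zeros in $S(\kb)$. Then (i) follows from Lemma~\ref{lem:bezout}.

Let $s\notin Z_\gamma$ and let $x\in\kb^{n+1}$ represent $\gamma(s)$. We can write $\omega_i(s)=x\wedge v_i$. As $\Phi(s)\ne0$, the vectors $x,v_1,\dots,v_n$ form a basis of $\kb^{n+1}$. If $G\neq0$ and $G(x)=0$, then $G(v_i)\neq0$ for some $i$. The contraction of $\omega_i(s)$ with $G$ equals
\[
G(x)v_i-G(v_i)x=-G(v_i)x,
\]
and so it represents $\gamma(s)$. Contraction is bilinear, hence
\begin{align*}
h(\gamma(s))&\le h(G)+h(\omega_i(s))+c\\
&\le h(G)+e\,h(s)+cD\\
&\le h(G)+(1-\lambda)Dh(s)/\delta+cD.
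\end{align*}

On the other hand, \eqref{eq:degree}, \eqref{eq:ST}, and \eqref{eq:lower} give
\[
h(\gamma(s))\ge(1-\lambda/2)Dh(s)/\delta
\]
once $D$ and $h(s)$ exceed a constant. Thus
\[
h(G)\ge\Bigl(\frac{\lambda}{2\delta}h(s)-c\Bigr)D\ge\frac{\lambda}{8\delta}|\gamma|^2h(s)
\]
once $h(s)$ exceeds a constant. This proves (ii) for sufficiently large $c_1$. \qed

\section{A pencil of abelian varieties: the main bound}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use induction on $\dim A$. If $A=0$, then there is only one section and $\bigcup_T\Sigma(T)$ is finite. So assume $A\neq0$.

We begin with some reductions. Finitely many points may be removed from $S$, as $c$ can be taken larger than their heights. For the same reason we may disregard finitely many sections. We may enlarge $k$ and replace $S$ by a finite cover, since the heights of a point and of its image are bounded linearly in terms of each other. All endomorphisms of $A_{\overline K}$ are defined over a finite extension of $k(S)$, and each abelian subvariety is the image of an endomorphism. So we may assume (H1) and that $\cX$ is defined over $k$.

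The unit sphere of $\Gamma_\RR$ is compact. It therefore suffices to fix $u$ on this sphere and to find $r>0$ such that the desired bound holds for the contribution of the sections with
\begin{equation}\label{eq:cone}
\bigl|\gamma/|\gamma|-u\bigr|\le r\qquad\text{and $|\gamma|$ sufficiently large.}
\end{equation}

\emph{Step 1: the abelian subvariety attached to $u$.}
Let $B\subseteq A$ be an abelian subvariety of least dimension such that $u\in B(K)\otimes\RR$. Then $B\ne0$. By Poincar\'e's Reducibility Theorem there are an integer $m\ge 1$ and a homomorphism $\psi\colon\cA\to\cB$ whose restriction to $\cB$ is multiplication by $m$.

The group $\Gamma_B=\psi(\Gamma)$ is constant-free, because $B$ is isogenous to a quotient of $A$ by means of $\psi$. We have $u=\psi(u)/m\in(\Gamma_B)_\RR$. By minimality, $u$ is generating in $B$.

We claim that only torsion elements of $\Gamma+\Gamma_B$ have height zero. Suppose $\alpha=\gamma+\psi(\gamma')$ has height zero, with $\gamma,\gamma'\in\Gamma$. Its image in $A/B$ is that of $\gamma$, and $\psi(\alpha)=\psi(\gamma+m\gamma')$. Both have height zero, so both are torsion. The map $A\to A/B\times B$ is an isogeny, hence $\alpha$ is torsion. So \eqref{eq:upper} holds on $\Gamma+\Gamma_B$.

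\emph{Step 2: equations for the translates of $\cX$.}
The set
\[
\{(y,z)\in\cB\times_S\cA:y-z\in\cX\}
\]
is closed. For a large integer $\ell$ it is the zero locus of finitely many sections $G_1,\dots,G_t$ of $\cL^\ell\boxtimes\cL^\ell$. After shrinking $S$, the modules $H^0(\cB,\cL^\ell)$ and $H^0(\cA,\cL^\ell)$ are free over $\cO(S)$. Their formation commutes with base change. Their bases give projective embeddings of $\cB$ and $\cA$, and the embedding of $\cB$ satisfies (H2) for $\cL^\ell$.

By the K\"unneth formula each $G_i$ is a bilinear form in the coordinates of $y$ and $z$, with coefficients in $\cO(S)$. For $z\in\cA_s(\kb)$ let $G_{i,z}$ be the resulting linear form in $y$. By \eqref{eq:ST},
\begin{equation}\label{eq:forms}
G_{i,z}=0\qquad\text{or}\qquad h(G_{i,z})\le c\,(\hat h(z)+h^+(s)).
\end{equation}

Replacing $\cL$ by $\cL^\ell$ only rescales the norm. So Proposition~\ref{prop:hyperplane} applies to $\cB$, $\Gamma_B$, and $u$, and yields a constant $c_1$. Neither $c_1$ nor the constant in \eqref{eq:forms} depends on $r$.

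\emph{Step 3: a sparse sequence of sections.}
Let $0<r<1/6$. The image of $\Gamma_B$ is a lattice in $(\Gamma_B)_\RR$. So for each $j\ge0$ there is $\beta_j\in\Gamma_B$ with
\[
|\beta_j-(1+r)^ju|\le c.
\]
There is $j_0$ such that $\beta_j$ satisfies the hypotheses of Proposition~\ref{prop:hyperplane} for all $j\ge j_0$. Let $Z(T)$ be the union of the sets $Z_{\beta_j}$ over all $j\ge j_0$ with $(1+r)^{2j}\le T$. Summing a geometric series, we obtain
\begin{equation}\label{eq:ZT}
\sum_{s\in Z(T)}h(s)\le c(r)\,T.
\end{equation}

Now let $\gamma$ be as in \eqref{eq:cone} with $|\gamma|^2\le T$. Choose $j$ with $(1+r)^j\le|\gamma|<(1+r)^{j+1}$. As $|\gamma|$ is large, we have $j\ge j_0$ and
\[
|\beta_j-\gamma|\le2r|\gamma|+c\le3r|\gamma|,\qquad|\beta_j|\ge|\gamma|/2.
\]

Suppose that $\gamma(s)\in\cX$, where $s\notin Z(T)$ and $h(s)\ge c_1$. Put $z=\beta_j(s)-\gamma(s)$. Then $\beta_j(s)-z\in\cX$, so all forms $G_{i,z}$ vanish at $\beta_j(s)$. Assume that one of them is non-zero. Proposition~\ref{prop:hyperplane}(ii), together with \eqref{eq:forms} and \eqref{eq:upper}, gives
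\[
\frac{|\gamma|^2h(s)}{4c_1}\le h(G_{i,z})\le c_2\,(r^2|\gamma|^2+1)\,h(s),
\]
where $c_2$ does not depend on $r$. We fix $r$ so small that $c_2r^2\le1/(8c_1)$. The last inequality is then impossible for large $|\gamma|$.

Hence all $G_{i,z}$ are zero. This means that $\cB_s-z\subseteq\cX$, or equivalently
\begin{equation}\label{eq:coset}
\gamma(s)+\cB_s\subseteq\cX.
\end{equation}

\emph{Step 4: passing to the quotient.}
Let $p\colon\cA\to\cA'=\cA/\cB$ be the quotient map. It is smooth, hence open. Therefore
\[
\cX'=\cA'\setminus p(\cA\setminus\cX)
\]
is closed. It consists of the points whose whole fiber under $p$ lies in $\cX$.

By \eqref{eq:coset} we have $p(\gamma(s))\in\cX'$. If $\gamma(S)\not\subseteq\cX$, then $p(\gamma(S))\not\subseteq\cX'$. Moreover, $p\circ\gamma$ has height at most $cT$ with respect to a fixed symmetric, relatively ample line bundle on $\cA'$. So $s$ belongs to the set $\Sigma'(cT)$ attached to $\cA'$, $p(\Gamma)$, and $\cX'$.

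We have shown that every parameter of height at least $c_1$ contributed to $\Sigma(T)$ by a section in \eqref{eq:cone} lies in $Z(T)\cup\Sigma'(cT)$. The group $p(\Gamma)$ is constant-free and $\dim A/B<\dim A$. The theorem now follows from \eqref{eq:ZT} and the induction hypothesis. \qed

\subsection{Proofs of the corollaries}
We use \cite[Theorem 1.1]{DGH1}. It provides a constant $c$, depending on the pencil, such that if $h(s)\ge c$, then $\cC_s$ meets any subgroup of $\cA_s(\kb)$ of rank $\rho$ in at most $c^{1+\rho}$ points.

Specialization is injective on torsion sections. By \eqref{eq:lower} it is injective on all of $\Gamma$ if $h(s)$ is large. So there is $c_3\ge 1$ such that
\begin{equation}\label{eq:fiber}
\#\{\gamma\in\Gamma:\gamma(s)\in\cC_s\}\le c_3\qquad\text{whenever }h(s)\ge c_3.
\end{equation}
In particular, at most $c_3$ sections of $\Gamma$ are contained in $\cC$. We enlarge $c_3$ so that it can also serve as the constant in Theorem~\ref{thm:main}.

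\begin{proof}[Proof of Corollary~\ref{cor:sections}]
By Theorem~\ref{thm:main}, the set $\Sigma(T)$ has at most $T$ elements of height at least $c_3$. By \eqref{eq:fiber}, at most $c_3T$ sections meet $\cC$ above one of them. Adding the sections contained in $\cC$ proves the first assertion. The second follows because the number of $\gamma\in\Gamma$ with $|\gamma|^2\le T$ has order $T^{\rho/2}$, where $\rho$ is the rank of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
The usual proof of Northcott's Theorem gives $c_4\ge1$, depending on $d$, such that at most $e^{c_4H}$ points of $S$ have degree at most $d$ and height at most $H$, for all $H\ge1$. We may assume that $T$ is so large that $H=(\log T)/(2c_4)\ge c_3$.

At most $T^{1/2}$ of the parameters in question have height at most $H$. By Theorem~\ref{thm:main}, at most $c_3T/H$ have larger height. A parameter with $h(s)\ge c_3$ contributes at most $c_3$ points by \eqref{eq:fiber}. Only finitely many parameters of degree at most $d$ have $h(s)<c_3$. Each of them contributes finitely many points, since $\cC_s(k(s))$ is finite by Faltings's Theorem.
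\end{proof}

\section{An example in genus two}

Let $f=(x-a_1)\cdots(x-a_5)$ with distinct $a_i\in\QQ$, and suppose that $f$ has four distinct critical values. The polynomial $x(x^2-1)(x^2-4)$ is one choice. Consider the pencil
\[
\cC_s:\quad y^2=f(x)+s^2
\]
above the open subset $S$ of the affine line where the right-hand side is squarefree. We embed $\cC_s$ in its Jacobian using its point at infinity. Let $\Gamma$ be generated by the sections
\[
\gamma_i(s)=[(a_i,s)-\infty],\qquad i=1,\dots,4.
\]

The group $\Gamma$ is constant-free. Indeed, the vanishing cycles at the four critical values of $y^2-f(x)$ span the first homology of a fiber. These critical values are non-zero, so $s\mapsto s^2$ is unramified above them. The monodromy group of the pencil therefore contains transvections in cycles that span the homology. A subgroup of finite index contains a power of each of them, so it fixes no non-zero class. Thus the Jacobian acquires no constant part on a finite cover of $S$.

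The group $\Gamma$ has rank $4$. Indeed, the points $\gamma_i(0)$ form a basis of the $2$-torsion of the Jacobian of $\cC_0$. In a relation $\sum n_i\gamma_i=0$ all $n_i$ must therefore be even, and $\sum(n_i/2)\gamma_i$ has order at most $2$. But $f(x)+s^2$ is irreducible of odd degree over $\overline\QQ(s)$, so the generic Jacobian has no rational point of order $2$. The relation can thus be halved indefinitely, and it is trivial.

Corollary~\ref{cor:sections} now takes the following form.

\begin{corollary}
There exists $c=c(f)$ such that, for every $N\ge1$, all but at most $cN^2$ of the $(2N+1)^4$ integer vectors $(n_1,\dots,n_4)$ with $|n_i|\le N$ have the following property. If $s\in S(\overline\QQ)$ and the divisor
\[
\sum_{i=1}^4n_i\bigl((a_i,s)-\infty\bigr)
\]
is linearly equivalent to $P-\infty$ for some $P\in\cC_s(\overline\QQ)$, then $h(s)<c$.
\end{corollary}

\end{document}
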